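\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\K}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\oH}{\overline H}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\abs}{abs}
\DeclareMathOperator{\pol}{pol}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Higher order Cheeger inequalities]{Optimal higher order Cheeger inequalities for the graph connection Laplacian}
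\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove higher order Cheeger inequalities for the connection Laplacian of an arbitrary finite graph with an arbitrary $O(d)$ or $U(d)$ signature. Let $\lambda_k$ be the $k$-th normalized eigenvalue. We find disjoint vertex sets carrying orthonormal frames of total rank $k$, such that frustration plus expansion is at most $C\sqrt{(d+\log k)\lambda_k}$ on each set. The factor is optimal in both $d$ and $k$. If total rank $(1-\delta)k$ suffices and frustration is measured in the normalized Frobenius norm, the bound becomes $C_\delta\sqrt{\lambda_k\log 2k}$, independently of $d$. No spectral gap or curvature assumption is needed. In nonnegative curvature, Buser inequalities turn both bounds into two-sided estimates.

\smallskip
\noindent\keywordsname: connection Laplacian; Cheeger constants; frustration index; synchronization; random partitions; Buser inequality.
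\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The connection Laplacian of Singer and Wu \cite{SW} acts on vector fields over a graph whose edges carry orthogonal or unitary matrices. It is the spectral tool for two tasks at once: splitting a data set into clusters, and aligning the coordinate frames of the data points within each cluster. Its kernel is easily described. Each connected component carries a parallel orthonormal frame of some maximal rank, and the dimension of the kernel is the sum of these ranks.

In this paper, we prove the quantitative form of this statement, with optimal dependence on the number of eigenvalues and on the dimension of the signature.

\subsection{Higher order Cheeger inequalities}
Let $G=(V,E,w)$ be a finite weighted graph. In this Introduction, the measure $\mu(x)$ of a vertex is its weighted degree. A \emph{signature} assigns to each oriented edge a matrix $\sigma_{xy}=\sigma_{yx}^{-1}$ in $O(d)$ or $U(d)$. We put $\K=\mathbb R$ or $\mathbb C$ accordingly. For $f:V\to\K^d$, the connection Laplacian is
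\begin{equation}\label{eq:Lap}
\Delta^\sigma f(x):=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}\nabla_{xy}f,\qquad \nabla_{xy}f:=\sigma_{xy}f(y)-f(x).
\end{equation}
The eigenvalues of $-\Delta^\sigma$ are $0\le\lambda_1^\sigma\le\dots\le\lambda^\sigma_{d|V|}$.

Let $\St(d,r)$ be the set of $d\times r$ matrices with orthonormal columns. For $\emptyset\ne S\subseteq V$ and $1\le r\le d$, we define
\begin{equation}\label{eq:phi}
\iota_r^\sigma(S):=\min_{\tau:S\to\St(d,r)}\sum_{\{x,y\}\in E_S}w_{xy}|\nabla_{xy}\tau|_\op,\qquad
\phi_r^\sigma(S):=\frac{\iota_r^\sigma(S)+|\partial S|}{\mu(S)}.
\end{equation}
Here $E_S$ is the set of edges inside $S$, and $|\partial S|$ is the total weight of the edges leaving $S$. Thus the \emph{frustration index of rank $r$}, $\iota_r^\sigma(S)$, measures how far $S$ is from carrying a parallel $r$-frame. The Cheeger constants are
\begin{equation}\label{eq:H}
H_k^\sigma:=\min\ \max_i\ \phi^\sigma_{r_i}(S_i),
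\end{equation}
where the minimum runs over all families of disjoint nonempty sets $S_i$ and ranks $r_i$ with $\sum_ir_i\ge k$. Replacing the operator norm in \eqref{eq:phi} by the normalized Frobenius norm $r^{-1/2}|\cdot|_F$ gives quantities $\overline\phi{}^\sigma_r\le\phi_r^\sigma$ and $\oH_k^\sigma\le H_k^\sigma$.

Our main theorem reads as follows.

\begin{thm}[Higher order Cheeger inequalities]\label{thm:introA}
There is an absolute constant $C$ such that, for every graph, every signature and all $1\le k\le d|V|$,
\[
\tfrac12\lambda_k^\sigma\le H_k^\sigma\le C\sqrt{(d+\log 2k)\,\lambda_k^\sigma}.
\]
\end{thm}

For all $k>d\ge1$ there are examples with
\begin{equation}\label{eq:sharp}
H_k^\sigma\ge\oH_k^\sigma\ge\frac18\qquad\text{and}\qquad\lambda_k^\sigma\le\frac{4}{d+\log 2k}.
\end{equation}
Hence the upper bound is optimal up to the value of $C$, even for $\oH_k^\sigma$. Nevertheless, the dimension drops out of the estimate for $\oH_k^\sigma$ as soon as a small fraction of the rank is given up.

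\begin{thm}[Dimension-free Cheeger inequalities]\label{thm:introB}
For each $\delta\in(0,1)$ there is a constant $C_\delta$, depending only on $\delta$, such that for every graph, every signature and all $1\le k\le d|V|$,
\[
\oH^\sigma_{\lceil(1-\delta)k\rceil}\le C_\delta\sqrt{\log(2k)\,\lambda_k^\sigma}.
\]
\end{thm}

The logarithm is again necessary, for every $d$. In the other direction, we have $\lambda^\sigma_{\lceil k/2\rceil}\le4\oH_k^\sigma$.

\subsection{Motivation and earlier results}
For the trivial $O(1)$ signature, $H_k^\sigma$ is the usual $k$-way expansion constant, and the case $k=2$ of Theorem \ref{thm:introA} is the classical Cheeger inequality \cite{Dod,AM}. Lee, Oveis Gharan and Trevisan \cite{LOT} settled a conjecture of Miclo \cite{Mic} and obtained
\[
H_k\le Ck^2\sqrt{\lambda_k}\qquad\text{and}\qquad H_k\le C\sqrt{\lambda_{2k}\log 2k}.
\]
An estimate of the second type was found independently by Louis, Raghavendra, Tetali and Vempala \cite{LRTV}. The first estimate was extended, with polynomial loss in $k$, to dual Cheeger constants \cite{Liu}, to $O(1)$ signatures \cite{AL}, and to $U(1)$ signatures \cite{LLPP}. All of these results concern $d=1$. Theorem \ref{thm:introA} has the factor $\sqrt{\log 2k}$ in that case, but our subject is general $d$, and we make no claim of priority for $d=1$.

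For general $d$, Bandeira, Singer and Spielman \cite{BSS} proved a Cheeger inequality for $\lambda_1^\sigma$, which is the case $k=1$ of Theorem \ref{thm:introA}. They also bounded the frustration of a full frame on $V$ in terms of $\lambda_1^\sigma,\dots,\lambda_d^\sigma$ and the spectral gap of the underlying graph. Liu, M\"unch and Peyerimhoff \cite{LMP} introduced multi-way Cheeger constants $h_k^\sigma$, defined by $k$ disjoint sets with frames of full rank $d$. They proved Buser inequalities bounding $\lambda_{kd}^\sigma$ by a multiple of $(h_k^\sigma)^2$ under their curvature condition $CD^\sigma(0,\infty)$.

It is natural to ask for the reverse direction. However, $h_k^\sigma$ admits no upper bound by $\lambda_{kd}^\sigma$ when $d\ge2$. On $d$ disjoint triangles with $\sigma\equiv\mathrm{diag}(1,-1,\dots,-1)$, we have $\lambda_d^\sigma=0$ and $h_1^\sigma>0$. Frames of partial rank therefore have to be admitted, and Theorem \ref{thm:introA} shows that this suffices. We are not aware of an earlier higher order Cheeger inequality for general signatures with $d\ge2$.

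\subsection{Two-sided estimates in nonnegative curvature}
The heat semigroup estimate of \cite{LMP} also applies to frames of partial rank. In nonnegative curvature, the constants \eqref{eq:H} therefore control the eigenvalues from both sides with the same exponent.

\begin{coro}\label{cor:intro}
Let $G$ be unweighted with maximal degree $D$, and assume $CD^\sigma(0,\infty)$. Then
\[
\frac{(H_k^\sigma)^2}{C(d+\log2k)}\le\lambda_k^\sigma\le11D\,(H_k^\sigma)^2 .
\]
Moreover, for $2k\le d|V|$,
\[
\frac{\lambda^\sigma_{\lceil k/2\rceil}}{41D}\le(\oH_k^\sigma)^2\le C\log(2k)\,\lambda_{2k}^\sigma .
\]
\end{coro}

\subsection{Ideas of the proofs}
As in \cite{LOT}, we map the vertices to a sphere using the first $k$ eigenfunctions, and we localize by a random partition. A vertex is now represented by a $d\times k$ matrix. These matrices may be badly conditioned, and a small cell may account for many eigenvalues. We show that the polar factor of a random Gaussian compression gives such a cell a frame of almost the right rank, at a cost independent of $d$. This proves Theorem \ref{thm:introB}.

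Estimates in expectation control only traces, and so they lose a fraction of the rank. To avoid this loss, we change the inner product on the space of eigenfunctions. A fixed point argument selects an inner product in which three trace bounds become operator bounds. In the resulting geometry, each ball on which an eigenfunction concentrates yields a cluster without any randomness. The remaining dimensions are spread out, and there the random construction gives more rank than is needed.

\subsection{Organization of the paper}
Section \ref{sec:setting} fixes the setting and introduces the spectral embedding. Section \ref{sec:constants} contains the lower bounds for the Cheeger constants and a rounding lemma. Random partitions and frames are constructed in Section \ref{sec:random}. The dimension-free inequality is proved in Section \ref{sec:B}, and the main theorem in Section \ref{sec:A}. Section \ref{sec:Buser} treats Buser inequalities, and Section \ref{sec:ex} gives the examples for \eqref{eq:sharp}.

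\section{The connection Laplacian}\label{sec:setting}

\subsection{Basic setting}
From now on, $\mu:V\to(0,\infty)$ is an arbitrary vertex measure. The definitions \eqref{eq:Lap}--\eqref{eq:H} are unchanged. As in \cite{LMP}, we write
\[
D_G^{non}:=\max_x\frac{1}{\mu(x)}\sum_{y\sim x}w_{xy},\qquad D_G^{nor}:=\max_x\max_{y\sim x}\frac{\mu(x)}{w_{xy}}.
\]
The norm of $\ell^2(\mu)$ is $\|\cdot\|$. For a function $f$ whose values are matrices with $d$ rows, and for a real function $u$, we put
\[
\cE(f):=\sum_{\{x,y\}\in E}w_{xy}|\nabla_{xy}f|_F^2,\qquad \cE_0(u):=\sum_{\{x,y\}\in E}w_{xy}(u(x)-u(y))^2 .
\]
Note that $\cE_0(|f|_F)\le\cE(f)$. The letter $C$ denotes absolute constants, and $C_\delta$ denotes constants depending only on $\delta$. We use the cutoff $\theta(t):=\max\{0,\min\{1,t\}\}$ and the following product rule for nonnegative numbers:
\begin{equation}\label{eq:product}
|pp'-qq'|\le|p-q|\max\{p',q'\}+\min\{p,q\}|p'-q'|.
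\end{equation}

For a matrix $Y$, let $s_1(Y)\ge s_2(Y)\ge\cdots$ be its singular values. We write $s_{\min}(Y):=\min_{|v|=1}|Yv|$ and $\abs Y:=(Y^*Y)^{1/2}$. The inequalities of Araki and Yamagami \cite{AY} and of Mirsky \cite{Mir} state that
\begin{equation}\label{eq:AY}
\begin{gathered}
|\abs Y-\abs Y'|_F\le\sqrt2\,|Y-Y'|_F,\\
\sum_i(s_i(Y)-s_i(Y'))^2\le|Y-Y'|_F^2 .
\end{gathered}
\end{equation}
If $s_{\min}(Y)>0$, the polar factor $\pol Y:=Y(\abs Y)^{-1}$ has orthonormal columns, and $\pol(OY)=O\pol Y$ for unitary $O$. For two such matrices we have
\[
(\pol Y-\pol Y')\abs Y=Y-Y'+(\pol Y')(\abs Y'-\abs Y),
\]
and hence
\begin{equation}\label{eq:polar}
s_{\min}(Y)\,|\pol Y-\pol Y'|_F\le3|Y-Y'|_F .
\end{equation}

\subsection{Spectral embeddings}\label{sec:embedding}
Fix $k$ and a number $\lambda>\lambda_k^\sigma$. We will prove the upper bounds with $\lambda$ in place of $\lambda_k^\sigma$, and then let $\lambda\downarrow\lambda_k^\sigma$. Let $F(x)$ be the $d\times k$ matrix whose columns are the values at $x$ of the first $k$ orthonormal eigenfunctions. Its rank is at most $d_*:=\min\{d,k\}$. With $M(S):=\sum_{x\in S}\mu(x)F(x)^*F(x)$, we have
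\begin{equation}\label{eq:iso}
M(V)=I,\qquad \cE(Fv)\le\lambda|v|^2\quad\text{for all }v\in\K^k .
\end{equation}

Let $V_0:=\{x:F(x)\ne0\}$, and let $A$ be a positive definite $k\times k$ matrix. We put $F_A:=FA^{1/2}$, so that $\sum_x\mu(x)|F_A(x)|_F^2=\tr A$. For $x,y\in V_0$, we define
\[
X(x):=\frac{F_A(x)}{|F_A(x)|_F},\qquad P(x):=\abs X(x),\qquad \rho(x,y):=|P(x)-P(y)|_F .
\]
Thus $P(x)$ is a unit vector in the real Hilbert space $\cH$ of self-adjoint $k\times k$ matrices. We write $B(x,a):=\{y\in V_0:\rho(x,y)\le a\}$.

Extend $X$ by zero to $V$, and put $\ell_{xy}:=|\nabla_{xy}X|_F$. By \eqref{eq:AY},
\begin{equation}\label{eq:rho}
\rho(x,y)\le\sqrt2\,\ell_{xy}\qquad\text{for every edge inside }V_0 .
\end{equation}
For $v\in\K^k$ and $u:V\to[0,\infty)$, we set
\begin{align*}
Q(v)&:=\sum_{\{x,y\}\in E}w_{xy}\ell_{xy}^2\big(|F(x)v|^2+|F(y)v|^2\big),\\
\cL(u)&:=\sum_{\{x,y\}\in E}w_{xy}\ell_{xy}^2\min\{u(x),u(y)\}^2 .
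\end{align*}
We identify quadratic forms with matrices, so that $\tr(AQ)=\sum_iQ(A^{1/2}e_i)$. The triangle inequality gives $\ell_{xy}|F_A(x)|_F\le2|\nabla_{xy}F_A|_F$. Therefore
\begin{equation}\label{eq:trQ}
\tr(AQ)\le8\,\cE(F_A)\le8\lambda\tr A .
\end{equation}

\section{Multi-way Cheeger constants with partial frames}\label{sec:constants}

\subsection{Lower bounds}
Given $\tau:S\to\St(d,r)$, we always extend it by zero to $V$. Since $|\nabla_{xy}\tau|_F\le2\sqrt r$, a minimizer for $\overline\phi{}^\sigma_r(S)$ satisfies
\begin{equation}\label{eq:frameenergy}
\cE(\tau)\le2r\,\overline\phi{}^\sigma_r(S)\,\mu(S).
\end{equation}

\begin{pro}\label{pro:easy}
We have $\lambda_k^\sigma\le2H_k^\sigma$ and $\lambda^\sigma_{\lceil k/2\rceil}\le4\oH_k^\sigma$.
\end{pro}

\begin{proof}
Let $(S_i,r_i,\tau_i)$ attain $H_k^\sigma$. The fields $f=\sum_i\tau_ic_i$ with $c_i\in\K^{r_i}$ form a space of dimension at least $k$, and $\|f\|^2=\sum_i\mu(S_i)|c_i|^2$. On an edge inside $S_i$ we have $|\nabla_{xy}f|^2\le2|\nabla_{xy}\tau_i|_\op|c_i|^2$. On all other edges we use $|\nabla_{xy}f|^2\le2|f(x)|^2+2|f(y)|^2$. This gives $\cE(f)\le2H_k^\sigma\|f\|^2$, and the first claim follows from the min-max principle.

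Now let $(S_i,r_i,\tau_i)$ attain $\oH_k^\sigma$. The columns of the functions $\tau_i/\sqrt{\mu(S_i)}$ are at least $k$ orthonormal fields. By \eqref{eq:frameenergy}, their mean energy is at most $2\oH_k^\sigma$. Ky Fan's principle yields $\frac1k\sum_{i\le k}\lambda_i^\sigma\le2\oH_k^\sigma$, which implies the second claim.
\end{proof}

\begin{remark}
In \cite{LMP}, frustration is measured by the average length of the columns of $\nabla_{xy}\tau$. This is at most $r^{-1/2}|\nabla_{xy}\tau|_F$, so our upper bounds also hold for that convention.
\end{remark}

\subsection{Clusters and rounding}

\begin{definition}
A \emph{cluster of rank $r$} is a pair $(u,\tau)$ with $u:V\to[0,\infty)$ and $\tau:\{u>0\}\to\St(d,r)$. Its support is $\{u>0\}$, and we write
\[
\cT(u,\tau):=\sum_{\{x,y\}\in E}w_{xy}\min\{u(x),u(y)\}^2|\nabla_{xy}\tau|_F^2 .
\]
\end{definition}

The next lemma is the usual sweep argument; compare \cite{BSS}.

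\begin{lemma}\label{lem:round}
Let $\kappa>0$, and let $(u,\tau)$ be a cluster with $u\ne0$ and $\cE_0(u)+\cT(u,\tau)/\kappa\le\Lambda\|u\|^2$. Then its support contains a nonempty set $S$ with
\[
\frac1{\sqrt\kappa}\sum_{\{x,y\}\in E_S}w_{xy}|\nabla_{xy}\tau|_F+|\partial S|\le2\sqrt{D_G^{non}\Lambda}\;\mu(S).
\]
\end{lemma}

\begin{proof}
For $S_t:=\{u^2>t\}$ we have $\int_0^\infty\mu(S_t)\,dt=\|u\|^2$. The integral of the left hand side over these sets equals
\[
\sum_{\{x,y\}\in E}w_{xy}\Big(\kappa^{-1/2}\min\{u(x),u(y)\}^2|\nabla_{xy}\tau|_F+|u(x)^2-u(y)^2|\Big).
\]
By the Cauchy--Schwarz inequality, this is at most
\[
\Big(\sqrt{\cT(u,\tau)/(2\kappa)}+\sqrt{2\cE_0(u)}\Big)\sqrt{D_G^{non}}\,\|u\|\le2\sqrt{D_G^{non}\Lambda}\,\|u\|^2 .
\]
Hence some nonempty $S_t$ has the required property.
\end{proof}

\section{Random partitions and random frames}\label{sec:random}

In this section, the matrix $A$ is arbitrary but fixed.

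\subsection{Partitions}
We assign each vertex to the winner of a competition between Gaussian scores. This idea is used in \cite{LRTV} and is related to the orthogonal separators of \cite{CMM}. The Poisson version below is the construction of Brown and Resnick \cite{BR}.

\begin{lemma}\label{lem:partition}
Let $\delta\in(0,1)$ and $L>0$. There is a random partition $\{C_j\}$ of $V_0$, with marks $\gamma_j\in\cH$ and functions $\chi_j:V\to[0,1]$ vanishing outside $C_j$, with the following properties. If $j(x)$ denotes the index of the cell containing $x$, then for all $x,y\in V_0$:
\begin{enumerate}[(i)]
\item $\gamma_{j(x)}-LP(x)$ is a standard Gaussian vector in $\cH$;
\item $\PP(\chi_{j(x)}(x)<1)\le\delta$;
\item $\EE\sum_j(\chi_j(x)-\chi_j(y))^2\le2L^2\rho(x,y)^2/\delta$;
\item $\PP(j(x)=j(y))\le\exp(-L^2\rho(x,y)^2/8)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\{(\gamma_j,a_j)\}$ be a Poisson process on $\cH\times\mathbb R$ whose intensity is the product of the standard Gaussian measure and $e^{-a}da$. For $\xi\in\cH$, define
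\[
p_j(\xi):=a_j+\langle\gamma_j,\xi\rangle-\tfrac12|\xi|_F^2,\qquad
\widetilde\chi_j(\xi):=\theta\Big(\frac{p_j(\xi)-\max_{i\ne j}p_i(\xi)}{\delta}\Big).
\]
Let $j(x)$ maximize the score $p_j(LP(x))$, and put $\chi_j(x):=\widetilde\chi_j(LP(x))$. Empty cells are discarded.

For fixed $\xi$, a change of variables shows that $\{(\gamma_j-\xi,p_j(\xi))\}$ is a Poisson process with the original intensity. Thus, when the points are listed by decreasing score, the vectors $\gamma_j-\xi$ are independent standard Gaussians, independent of the scores. This gives (i). The numbers $e^{-p_j(\xi)}$ form a unit rate Poisson process on $(0,\infty)$. So the gap between the two highest scores is exponential with mean one, which gives (ii).

Almost surely, only finitely many scores exceed a given level somewhere on a given segment. Hence $(\widetilde\chi_j)_j$ is Lipschitz on segments. Consider its derivative at a fixed $\xi$ in a direction $h$. Almost surely, this derivative vanishes unless the gap is less than $\delta$. In that case its only nonzero entry is $\langle\gamma'-\gamma'',h\rangle/\delta$, where $\gamma',\gamma''$ belong to the two highest scores. Its expected squared norm is therefore at most $2|h|_F^2/\delta$. Integration along the segment from $LP(x)$ to $LP(y)$ proves (iii).

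Finally, let $q_x:=\langle\gamma,LP(x)\rangle-L^2/2$ for a standard Gaussian $\gamma$. The highest score at a given point is below $p$ with probability $\exp(-e^{-p})$. By Mecke's formula,
\begin{align*}
\PP(j(x)=j(y))&\le\EE\int_{\mathbb R} e^{-a}\exp\big(-e^{-a-\min\{q_x,q_y\}}\big)\,da\\
&=\EE\, e^{\min\{q_x,q_y\}}\le\EE\, e^{(q_x+q_y)/2}=e^{-L^2\rho(x,y)^2/8}.\qedhere
\end{align*}
\end{proof}

\subsection{Gaussian compressions}
A Gaussian matrix or vector over $\K$ has independent standard real or complex Gaussian entries, each of second moment one. The next lemma uses standard net arguments; see \cite{Ver}.

\begin{lemma}\label{lem:gauss}
For each $\alpha\in(0,1)$ there is $s_0>0$ with the following property. Let $t>0$ and $r\ge1$, and let $Y$ be a $k\times k$ matrix with
\[
|Y|_F\le1,\qquad |Y|_\op^2\le1/t,\qquad t|Y|_F^2\ge r-1+\alpha t .
\]
Then a Gaussian $k\times r$ matrix $\Omega$ satisfies $\PP(s_{\min}(Y\Omega)<s_0)\le\alpha/r^2$.
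\end{lemma}

\begin{proof}
Let $\beta:=\dim_{\mathbb R}\K$, and let $g$ be a Gaussian vector. We first show that, if $Z\ne0$ and $|Z|_F^2\ge R|Z|_\op^2$, then
\begin{equation}\label{eq:smallball}
\PP(|Zg|\le s|Z|_F)\le(\sqrt e\,s)^{\beta R}.
\end{equation}
Normalize $|Z|_F=1$, so that $Rs_i(Z)^2\le1$. Since $1+pq\ge(1+p)^q$ for $p\ge0$ and $q\in[0,1]$, we have
\[
\EE\exp\Big(-\frac{\beta R|Zg|^2}{2s^2}\Big)=\prod_i\Big(1+\frac{Rs_i(Z)^2}{s^2}\Big)^{-\beta/2}\le s^{\beta R}.
\]
Markov's inequality now gives \eqref{eq:smallball}.

Choose $r_0=r_0(\alpha)\ge2$ such that $(1+\alpha)(r-1)\ge(1+\alpha/2)r$ and $2e^{-r}\le\alpha/r^2$ for all $r\ge r_0$.

Suppose first that $r<r_0$. Condition on all but one column of $Y\Omega$, and let $\Pi$ project onto the orthogonal complement of their span. Then $|\Pi Y|_F^2\ge|Y|_F^2-(r-1)/t\ge\alpha$. If $s_{\min}(Y\Omega)<s_0$, then some column is within $s_0\sqrt r$ of the span of the others. By \eqref{eq:smallball} with $R=1$, this has probability at most $r^{3/2}s_0\sqrt{e/\alpha}$. This is small enough for a suitable $s_0=s_0(\alpha)$.

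Suppose now that $r\ge r_0$. Then $t\ge r-1$, and so $R:=t|Y|_F^2\ge(1+\alpha/2)r$. For a fixed unit vector $v$, the vector $Y\Omega v$ is distributed as $Yg$. The function $g\mapsto|Yg|$ has mean at most $1$ and Lipschitz constant at most $\sqrt{2/r}$. Gaussian concentration and a $\frac12$-net give an absolute constant $K\ge1$ with $\PP(|Y\Omega|_\op>K)\le e^{-r}$.

Take an $(s_0/K)$-net of the unit sphere of $\K^r$ with at most $(3K/s_0)^{\beta r}$ points. If $|Y\Omega|_\op\le K$ and $s_{\min}(Y\Omega)<s_0$, then $|Y\Omega v|\le2s_0$ at some point of the net. By \eqref{eq:smallball} and $|Y|_F^2\ge\alpha$, for small $s_0=s_0(\alpha)$ this has probability at most
\[
(3K/s_0)^{\beta r}\big(2s_0\sqrt{e/\alpha}\big)^{\beta(1+\alpha/2)r}\le e^{-r}.\qedhere
\]
\end{proof}

\subsection{Clusters on the cells}
Fix $\delta\in(0,\frac12]$ and put $b:=\delta^2/16$. For a positive semidefinite $P\in\cH$ and $t>0$, we use the effective rank
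\[
R_t(P):=\sum_i\min\{t\,s_i(P)^2,1\}.
\]

\begin{definition}\label{def:label}
A \emph{label} of a cell $C_j$ determines a rank $r_j$ and a set of \emph{admissible} vertices in $C_j$. There are two kinds of labels.
\begin{enumerate}[(i)]
\item For the \emph{blank} label, $r_j=1$ and all vertices of $C_j$ are admissible.
\item The label may be a pair $(P_j,t_j)$, with $P_j$ positive semidefinite and $R_{t_j}(P_j)\ge\delta t_j>0$. Then $r_j:=\lceil(1-\delta)R_{t_j}(P_j)\rceil$, and $x\in C_j$ is admissible if $|P(x)-P_j|_F\le2b$.
\end{enumerate}
\end{definition}

\begin{pro}\label{pro:clusters}
Let $L\ge1$ and $n,\Lambda>0$. Let $u\ge0$ vanish outside $V_0$, and write $\nu(S):=\sum_{x\in S}\mu(x)u(x)^2$. Assume that
\[
\nu(V)\le n,\qquad \cE_0(u)+L^2\cL(u)\le\Lambda n .
\]
Take the partition of Lemma \ref{lem:partition}, and label its cells by any rule, possibly using further randomness. Then, using independent Gaussian matrices, one can construct clusters $(u_j,\tau_j)$ of rank $r_j$ supported in $C_j$ with the following property. Call the cell $C_j$ \emph{good} if $u_j\ne0$ and
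\begin{equation}\label{eq:good}
\cE_0(u_j)+\frac{L^2}{r_j}\cT(u_j,\tau_j)\le C_\delta\Lambda\|u_j\|^2 .
\end{equation}
Then good cells have $r_j\le d_*$, and
\begin{equation}\label{eq:lost}
\EE\,\nu\big(\{x:\ x\text{ is admissible and }C_{j(x)}\text{ is not good}\}\big)\le3\delta n .
\end{equation}
\end{pro}

\begin{proof}
Let $s_0$ be given by Lemma \ref{lem:gauss} for $\alpha=\delta^2/2$. Given the partition and the labels, take independent Gaussian $k\times r_j$ matrices $\Omega_j$. On $V_0$, define
\[
\psi_j(x):=\theta\Big(2-\frac{|P(x)-P_j|_F}{2b}\Big),\qquad g_j(x):=\theta\Big(\frac{s_{\min}(X(x)\Omega_j)}{s_0}\Big),
\]
with $\psi_j\equiv1$ for a blank label. We set
\[
u_j:=u\,\chi_j\psi_jg_j,\qquad \tau_j(x):=\pol(X(x)\Omega_j).
\]
If $u_j(x)>0$, then $X(x)\Omega_j$ is injective. So $\tau_j(x)$ is defined and $r_j\le d_*$.

We first argue conditionally on the partition and the labels. We claim that
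\begin{equation}\label{eq:fail}
\PP(g_j(x)<1)\le\delta/r_j^2\qquad\text{whenever }\psi_j(x)>0 .
\end{equation}
Note that $s_{\min}(X(x)\Omega_j)=s_{\min}(P(x)\Omega_j)$. For a blank label, we apply Lemma \ref{lem:gauss} with $Y=P(x)$ and $t=1$. Otherwise, write $t=t_j$ and $R=R_t(P_j)$. By \eqref{eq:AY}, the map $P\mapsto\sqrt{R_t(P)/t}$ is $1$-Lipschitz. Since $|P(x)-P_j|_F<\delta^2/4$ and $R\ge\delta t$, we obtain
\[
R_t(P(x))\ge(1-\delta/4)^2R\ge(1-\delta)R+\delta R/2\ge r_j-1+\alpha t .
\]
Let $Y$ be obtained from $P(x)$ by truncating its eigenvalues at $t^{-1/2}$. Then $t|Y|_F^2=R_t(P(x))$ and $Y^2\le P(x)^2$. So Lemma \ref{lem:gauss} gives \eqref{eq:fail}.

Consider an edge with $\psi_j(x),\psi_j(y)>0$. We have $|g_j(x)-g_j(y)|\le|(\nabla_{xy}X)\Omega_j|_F/s_0$. By \eqref{eq:fail}, the left hand side vanishes outside an event of probability $2\delta/r_j^2$. Moreover,
\[
\EE|(\nabla_{xy}X)\Omega_j|_F^2=r_j\ell_{xy}^2,\qquad\EE|(\nabla_{xy}X)\Omega_j|_F^4\le3r_j^2\ell_{xy}^4 .
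\]
The Cauchy--Schwarz inequality and \eqref{eq:polar} therefore give
\begin{equation}\label{eq:gtau}
\begin{gathered}
\EE(g_j(x)-g_j(y))^2\le2\ell_{xy}^2/s_0^2,\\
\EE\big[\min\{g_j(x),g_j(y)\}^2|\nabla_{xy}\tau_j|_F^2\big]\le9r_j\ell_{xy}^2/s_0^2,
\end{gathered}
\end{equation}
where in the second line $\tau_j$ is given by its formula on all of $\{g_j>0\}$.

We now apply \eqref{eq:product} successively to the four factors of $u_j$. Write $[f]:=|f(x)-f(y)|$, and let $\min f$ and $\max f$ refer to the two endpoints of an edge inside $V_0$. Then
\[
[u_j]\le[u]\max\chi_j+\min u\,\Big([\chi_j]+\min\chi_j\,\big([\psi_j]+\min\psi_j\,[g_j]\big)\Big).
\]
For an edge leaving $V_0$, the first term alone is an upper bound. For a given edge, $\max\chi_j\neq0$ for at most two indices $j$, and $\min\chi_j\ne0$ for at most one. Using \eqref{eq:rho}, \eqref{eq:gtau} and Lemma \ref{lem:partition} (iii), we find $C'_\delta$ such that
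\[
\EE\sum_j\Big(\cE_0(u_j)+\frac{L^2}{r_j}\cT(u_j,\tau_j)\Big)\le C'_\delta\big(\cE_0(u)+L^2\cL(u)\big)\le C_\delta'\Lambda n .
\]
Take $C_\delta:=C'_\delta/\delta$ in \eqref{eq:good}. Then the sum of $\|u_j\|^2$ over the cells that are not good has expectation at most $\delta n$. By Lemma \ref{lem:partition} (ii) and \eqref{eq:fail}, the event that $x$ is admissible and $u_{j(x)}(x)\ne u(x)$ has probability at most $2\delta$. These two facts prove \eqref{eq:lost}.
\end{proof}

\section{Dimension-free Cheeger inequalities}\label{sec:B}

The following result contains Theorem \ref{thm:introB}.

\begin{thm}\label{thm:B}
For every $(G,\mu,\sigma)$, every $\delta\in(0,1)$ and $1\le k\le d|V|$,
\[
\oH^\sigma_{\lceil(1-\delta)k\rceil}\le C_\delta\sqrt{D_G^{non}\log(2k)\,\lambda_k^\sigma}.
\]
\end{thm}

\begin{proof}
It suffices to obtain total rank $(1-6\delta)k$ for $\delta<1/6$. We take $A=I$, $u=|F|_F$, $n=k$ and $L:=b^{-1}\sqrt{8\log(k^2/\delta)}$. By \eqref{eq:iso} and \eqref{eq:trQ},
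\[
\nu(V)=k,\qquad\sum_{x\in V_0}\nu(x)P(x)^2=I,\qquad\cE_0(u)\le k\lambda,\qquad\cL(u)\le8k\lambda .
\]
So Proposition \ref{pro:clusters} applies with $\Lambda=9L^2\lambda$. We will choose labels and sets $C_j'\subseteq C_j$ of admissible vertices such that
\begin{equation}\label{eq:Cprime}
r_j\ge(1-2\delta)\nu(C_j'),\qquad\EE\sum_j\nu(C_j\setminus C_j')\le\delta .
\end{equation}

If $\nu(C_j)\le1$, we take the blank label and $C_j':=C_j$. Otherwise, let $\eta_j$ be the $\nu\otimes\nu$-measure of the pairs in $C_j\times C_j$ at distance greater than $b$. By averaging, there is $y_j\in C_j$ such that $C_j':=C_j\cap B(y_j,b)$ satisfies $\nu(C_j\setminus C_j')\le\eta_j$. Lemma \ref{lem:partition} (iv) gives $\EE\sum_j\eta_j\le k^2e^{-L^2b^2/8}=\delta$.

For such a cell, let $t_j:=\nu(C_j')$, and let $P_j$ be the $\nu$-average of $P$ over $C_j'$. By convexity,
\[
|P_jv|^2\le\frac1{t_j}\sum_{x\in C_j'}\nu(x)|P(x)v|^2\le\frac{|v|^2}{t_j}.
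\]
Since $|P_j-P(y_j)|_F\le b$, it follows that $R_{t_j}(P_j)=t_j|P_j|_F^2\ge(1-\delta)t_j$. Thus $(P_j,t_j)$ is a label, all vertices of $C_j'$ are admissible, and \eqref{eq:Cprime} holds.

By \eqref{eq:lost} and \eqref{eq:Cprime}, the expected total rank of the good cells is at least
\[
(1-2\delta)(k-\delta-3\delta k)\ge(1-6\delta)k .
\]
Fix an outcome with at least this total rank, and apply Lemma \ref{lem:round} with $\kappa=r_j$ to the cluster on each good cell. Since $1\le L^2\le C_\delta\log2k$, the theorem follows.
\end{proof}

\section{Cheeger inequalities without loss of rank}\label{sec:A}

We now prove the upper bound in Theorem \ref{thm:introA}.

\begin{thm}[Main Theorem]\label{thm:A}
For every $(G,\mu,\sigma)$ and $1\le k\le d|V|$,
\[
H_k^\sigma\le C\sqrt{D_G^{non}\big(\min\{d,k\}+\log2k\big)\lambda_k^\sigma}.
\]
\end{thm}

Throughout this section, we fix
\begin{gather*}
\delta:=\frac1{300},\qquad b:=\frac{\delta^2}{16},\qquad N:=\Big\lceil\frac k\delta\log\frac4\delta\Big\rceil,\qquad L_0:=\frac1b\sqrt{8\log\frac{4N}\delta},\\
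\varepsilon:=\sqrt{\frac\delta{d_*}},\qquad a:=\min\Big\{\frac\varepsilon5,\frac1{10L_0}\Big\},\qquad L:=\frac1a\sqrt{8\log\frac1\delta}.
\end{gather*}
These parameters satisfy $6a\le b$, $L_0\le L$ and
\begin{equation}\label{eq:param}
d_*\le L^2\le C(d_*+\log2k),\qquad e^{-L^2a^2/8}=\delta,\qquad ke^{-L^2b^2/8}\le\delta .
\end{equation}

\begin{definition}
Given $A$, we call a vertex $x\in V_0$ \emph{heavy} if $|M(B(x,a))|_\op\ge\delta$, and \emph{dense} if $\tr M(B(x,b))\ge\delta$.
\end{definition}

We prepare the proof with two constructions.

\subsection{Low rank approximation at dense vertices}\label{sec:decoder}
We attach to each vertex a random projection which almost contains the row space of $X(x)$ when $x$ is dense. Nearby vertices will have projections with comparable laws. The mechanism is nearest neighbor decoding for a Gaussian channel.

Let $P$ be positive semidefinite with $|P|_F=1$ and $\rk P\le d_*$. There is a unique $t=t(P)>0$ with $\tr\big(P^2(I+tP^2)^{-1}\big)=\delta$, and it depends continuously on $P$. For $\omega\in(0,1)$, let $\Pi(P,\omega)$ be the spectral projection of $tP^2(I+tP^2)^{-1}$ for the eigenvalues larger than $\omega$. For uniform $\omega$, the mean of this projection is $tP^2(I+tP^2)^{-1}$. Hence
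\begin{equation}\label{eq:Pi}
\EE|P(I-\Pi(P,\omega))|_F^2=\delta,\qquad\EE\rk\Pi(P,\omega)=\delta t\le R_t(P).
\end{equation}
Also, $\rk\Pi(P,\omega)\le d_*$ for every $\omega$.

Let $y_1,\dots,y_N$ be independent random vertices with $\PP(y_i=y)=\tr M(\{y\})/k$. This law does not depend on $A$. For $z\in\cH$, let $\widehat P(z)$ be the matrix among $P(y_1),\dots,P(y_N)$ that is closest to $z/L_0$. For $x\in V_0$, take a standard Gaussian $\gamma\in\cH$, with $\gamma$, $\omega$ and the $y_i$ independent, and put
\[
\widehat P_x:=\widehat P(L_0P(x)+\gamma),\qquad\Pi_x:=\Pi(\widehat P_x,\omega),\qquad e(x):=\EE|X(x)(I-\Pi_x)|_F^2 .
\]

\begin{lemma}\label{lem:decode}
\begin{enumerate}[(i)]
\item If $x$ is dense, then $\PP(|\widehat P_x-P(x)|_F>2b)\le\delta/2$ and $e(x)\le2\delta$.
\item If $\rho(x,y)\le5a$, then $|\EE\,\Psi(\Pi_y)|^2\le2\,\EE|\Psi(\Pi_x)|^2$ for every bounded measurable vector valued function $\Psi$.
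\end{enumerate}
\end{lemma}

\begin{proof}
(i) The probability that no $y_i$ lies in $B(x,b)$ is at most $(1-\delta/k)^N\le\delta/4$. Suppose that $p:=P(y_i)-P(x)$ has norm at most $b$ and that $q:=P(y_l)-P(x)$ has norm greater than $2b$. If $y_l$ is preferred to $y_i$, then
\[
\langle\gamma,q-p\rangle\ge\frac{L_0}2\big(|q|_F^2-|p|_F^2\big)\ge\frac{L_0b}{2}|q-p|_F .
\]
This has probability at most $e^{-L_0^2b^2/8}=\delta/(4N)$, and a union bound proves the first claim. Since $|X(x)(I-\Pi_x)|_F=|P(x)(I-\Pi_x)|_F\le1$, we obtain from \eqref{eq:Pi} that $e(x)\le(2b+\sqrt\delta)^2+\delta/2\le2\delta$.

(ii) The density of $L_0P(y)+\gamma$ with respect to the law of $L_0P(x)+\gamma$ has second moment $\exp(L_0^2\rho(x,y)^2)\le e^{1/4}<2$. The claim follows from the Cauchy--Schwarz inequality.
\end{proof}

Put $c(x):=2\delta/\max\{e(x),2\delta\}$, so that $c(x)=1$ at dense vertices. We define two more quadratic forms on $\K^k$:
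\begin{align*}
Q_1(v)&:=\sum_{x\in V_0}\mu(x)\,c(x)\,\EE\big|F_A(x)(I-\Pi_x)A^{-1/2}v\big|^2,\\
Q_2(v)&:=\sum_{x\in V_0}\mu(x)\,|F_A(x)|_F^2\,\EE\big|\Pi_xA^{-1/2}v\big|^2 .
\end{align*}
Since $c(x)e(x)\le2\delta$ and $|\Pi_x|_F^2\le d_*$, they satisfy
\begin{equation}\label{eq:trQ12}
\tr(AQ_1)\le2\delta\tr A,\qquad\tr(AQ_2)\le d_*\tr A .
\end{equation}

\subsection{Choice of the inner product}
The following is a matrix form of a fixed point argument familiar from the theory of market equilibria \cite{Gale}.

\begin{lemma}\label{lem:fix}
Let $A\mapsto Z(A)$ be a continuous map from positive definite to positive semidefinite $k\times k$ matrices, with $\tr(AZ(A))\le\tr A$. Then $Z(A)\le2I$ for some positive definite $A$.
\end{lemma}

\begin{proof}
Let $Z'(A)$ be obtained from $Z(A)$ by truncating the eigenvalues at $3$. There is a unique $s>|Z'(A)|_\op$ such that
\[
\Phi(A):=\frac1k\big(sI-Z'(A)\big)^{-1}
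\]
has trace one. This number $s$ depends continuously on $A$, and $s\le|Z'(A)|_\op+1\le4$. Thus $\Phi$ is a continuous self-map of the compact convex set $\{A:\ A\ge I/(4k),\ \tr A=1\}$. By Brouwer's theorem, it has a fixed point $A$.

Taking the trace in $A(sI-Z'(A))=I/k$ gives $s=1+\tr(AZ'(A))\le2$. Hence $Z'(A)\le2I$. In particular, no eigenvalue was truncated, and $Z(A)=Z'(A)$.
\end{proof}

\begin{coro}\label{cor:A}
There is a positive definite matrix $A$ for which
\begin{equation}\label{eq:op}
Q\le48\lambda I,\qquad Q_1\le12\delta I,\qquad Q_2\le6d_*I .
\end{equation}
\end{coro}

\begin{proof}
By \eqref{eq:trQ} and \eqref{eq:trQ12}, the matrix
\[
Z:=\frac13\Big(\frac{Q}{8\lambda}+\frac{Q_1}{2\delta}+\frac{Q_2}{d_*}\Big)
\]
satisfies the trace condition of Lemma \ref{lem:fix}. It remains to check continuity at a given $A_0$. Clearly $X$, $P$ and $Q$ are continuous in $A$. At $A_0$, ties between distinct matrices in the definition of $\widehat P_x$ have probability zero. The event that $\omega$ is an eigenvalue of the matrix defining $\Pi_x$ also has probability zero. So $\Pi_x$ is almost surely continuous at $A_0$. By dominated convergence, $e(x)$, $c(x)$, $Q_1$ and $Q_2$ are continuous at $A_0$.
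\end{proof}

\subsection{Proof of the Main Theorem}
We fix $A$ as in Corollary \ref{cor:A}. By Lemma \ref{lem:round} with $\kappa=1$, by \eqref{eq:param}, and since $|\cdot|_\op\le|\cdot|_F$, it suffices to find nonzero clusters with disjoint supports and total rank at least $k$, each satisfying
\begin{equation}\label{eq:goal}
\cE_0(u)+\cT(u,\tau)\le CL^2\lambda\|u\|^2 .
\end{equation}

\medskip\noindent\emph{Step 1: Clusters at heavy vertices.}
Let $x_1,\dots,x_p$ be a maximal family of heavy vertices with pairwise distances greater than $4a$. We allow $p=0$. Choose unit vectors $v_i$ with $v_i^*M(B(x_i,a))v_i\ge\delta$. Let the columns of $W_i$ be an orthonormal basis of the spectral subspace of $P(x_i)$ for the eigenvalues at least $\varepsilon$, and let $k_i$ be their number. We have $k_i\ge1$, because $s_1(P(x_i))\ge d_*^{-1/2}$. Define
\[
u^i(x):=\theta\big(2-\rho(x,x_i)/a\big)\,|F(x)v_i|,\qquad\tau^i(x):=\pol(X(x)W_i).
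\]
On $B(x_i,2a)$ we have $s_{\min}(X(x)W_i)=s_{\min}(P(x)W_i)\ge\varepsilon-2a\ge\varepsilon/2$. So $(u^i,\tau^i)$ is a cluster of rank $k_i$. By \eqref{eq:polar}, $|\nabla_{xy}\tau^i|_F\le6\ell_{xy}/\varepsilon$ on its support. Using \eqref{eq:product}, \eqref{eq:rho} and \eqref{eq:op}, we obtain
\[
\cE_0(u^i)+\cT(u^i,\tau^i)\le2\lambda+\Big(\frac4{a^2}+\frac{36}{\varepsilon^2}\Big)Q(v_i)\le CL^2\lambda .
\]
Since $\|u^i\|^2\ge\delta$, these clusters satisfy \eqref{eq:goal}. They are supported in the disjoint balls $B(x_i,2a)$.

\medskip\noindent\emph{Step 2: The remaining eigenfunctions have little mass near heavy vertices.}
The set $U:=\bigcup_iB(x_i,5a)$ contains all heavy vertices. Since $6a\le b$, all vertices of $U$ are dense. Partition $U$ into sets $U_i\subseteq B(x_i,5a)$, and put
\[
\mathcal K:=\Big\{v\in\K^k:\ \sum_{x\in U_i}\mu(x)\,(F_A(x)W_i)^*F(x)v=0\ \text{ for all }i\Big\}.
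\]
Then $n:=\dim\mathcal K\ge k-\sum_ik_i$. We claim that
\begin{equation}\label{eq:away}
v^*M(U)v\le\tfrac12|v|^2\qquad\text{for all }v\in\mathcal K .
\end{equation}

Let $v':=A^{-1/2}v$ and $z_i:=\EE\,\Pi_{x_i}v'$. For $x\in U_i$, we write
\[
F(x)v-F_A(x)W_iW_i^*z_i=\EE\big[F_A(x)(I-\Pi_{x_i})v'\big]+F_A(x)(I-W_iW_i^*)z_i .
\]
By Lemma \ref{lem:decode} (ii), the first term on the right has squared norm at most $2\EE|F_A(x)(I-\Pi_x)v'|^2$. The same lemma gives $|z_i|^2\le2\EE|\Pi_xv'|^2$. Furthermore,
\[
|X(x)(I-W_iW_i^*)|_\op=|P(x)(I-W_iW_i^*)|_\op\le\varepsilon+5a\le2\varepsilon .
\]
By the definition of $\mathcal K$, the fields $Fv$ and $F_AW_iW_i^*z_i$ are orthogonal on $U_i$. Since $c=1$ on $U$, we conclude from \eqref{eq:op} that
\begin{align*}
v^*M(U)v&\le\sum_i\sum_{x\in U_i}\mu(x)\big|F(x)v-F_A(x)W_iW_i^*z_i\big|^2\\
&\le4Q_1(v)+16\varepsilon^2Q_2(v)\le144\,\delta|v|^2 .
\end{align*}
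This proves \eqref{eq:away}.

\medskip\noindent\emph{Step 3: Clusters away from heavy vertices.}
If $n=0$, the proof is complete. Otherwise, it remains to find clusters of total rank at least $n$ outside the balls $B(x_i,2a)$. Let $J:\K^n\to\mathcal K$ be a linear isometry, and define
\[
u(x):=\theta\Big(\min_i\frac{\rho(x,x_i)}a-4\Big)\,|F(x)J|_F ,
\]
where the first factor is $1$ if $p=0$. The function $u$ vanishes on the balls $B(x_i,4a)$ and equals $|FJ|_F$ outside $U$. By \eqref{eq:iso} and \eqref{eq:away}, the measure $\nu=u^2\mu$ satisfies $\nu(V)\le n$ and $\nu(V_0\setminus U)\ge n/2$. By \eqref{eq:op},
\[
\cL(u)\le\tr(J^*QJ)\le48n\lambda,\qquad\cE_0(u)\le2n\lambda+\frac4{a^2}\tr(J^*QJ)\le CL^2n\lambda .
\]
So Proposition \ref{pro:clusters} applies with $\Lambda=CL^2\lambda$. Good cells have $r_j\le d_*\le L^2$, and therefore their clusters satisfy \eqref{eq:goal}. It now suffices to choose the labels so that
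\begin{equation}\label{eq:count}
\EE\sum_{j\text{ good}}r_j\ge n .
\end{equation}

There is a set $T\subseteq V_0\setminus U$ with $\nu(T)\ge n/4$ such that either no vertex of $T$ is dense, or all of them are. Put
\[
M_j:=J^*M(C_j\cap T)J,\qquad m_j:=\tr M_j=\nu(C_j\cap T).
\]
In both cases, our labels will make each $x\in T$ admissible with probability at least $1-\delta$. Then \eqref{eq:lost} gives
\begin{equation}\label{eq:mass}
\EE\sum_{j\text{ good}}m_j\ge\frac n4-4\delta n\ge\frac n5 .
\end{equation}

\smallskip\noindent\emph{Case 1: No vertex of $T$ is dense.}
We give all cells the blank label. Since $\nu(S)\le\tr M(S)$, Lemma \ref{lem:partition} (iv) and \eqref{eq:param} yield
\[
\EE\sum_jm_j^2\le\sum_{x\in T}\nu(x)\Big(\tr M(B(x,b))+ke^{-L^2b^2/8}\Big)\le2\delta n .
\]
We insert $m_j\le\frac1{10}+\frac52m_j^2$ into \eqref{eq:mass}. This gives $\frac n5\le\frac1{10}\EE\sum_{j\text{ good}}r_j+5\delta n$, and \eqref{eq:count} follows.

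\smallskip\noindent\emph{Case 2: All vertices of $T$ are dense.}
Take $y_1,\dots,y_N$, $\omega$, and standard Gaussians $\gamma_j'\in\cH$, independent of each other and of the partition. Put
\[
P_j:=\widehat P\Big(\frac{L_0}L\gamma_j+\sqrt{1-L_0^2/L^2}\;\gamma_j'\Big),\qquad t_j:=t(P_j),\qquad\Pi^j:=\Pi(P_j,\omega).
\]
By \eqref{eq:Pi}, the pair $(P_j,t_j)$ is a label. By Lemma \ref{lem:partition} (i), for each $x$ the pair $(P_{j(x)},\Pi^{j(x)})$ has the same law as $(\widehat P_x,\Pi_x)$. So Lemma \ref{lem:decode} (i) shows that each $x\in T$ is admissible with probability at least $1-\delta$.

No vertex of $T$ is heavy. By Lemma \ref{lem:partition} (iv) and \eqref{eq:param}, we have for $x\in T$ the matrix inequality
\[
\EE M_{j(x)}\le J^*M(B(x,a))J+e^{-L^2a^2/8}I\le2\delta I .
\]
Consequently,
\begin{equation}\label{eq:HS}
\EE\sum_j|M_j|_F^2=\sum_{x\in T}\tr\big(J^*M(\{x\})J\;\EE M_{j(x)}\big)\le2\delta n .
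\end{equation}

The matrix $M_j$ is the Gram matrix of the operator $v\mapsto FJv$ from $\K^n$ to $\ell^2(C_j\cap T,\K^d;\mu)$. We compare it with the operator $v\mapsto F_A\Pi^jA^{-1/2}Jv$, whose rank is at most $q_j:=\rk\Pi^j$. Let $\eta_j$ be the squared Hilbert--Schmidt distance between the two operators. Since $c=1$ on $T$, \eqref{eq:op} gives
\begin{equation}\label{eq:eta}
\EE\sum_j\eta_j=\sum_{x\in T}\mu(x)\,\EE\big|F_A(x)(I-\Pi_x)A^{-1/2}J\big|_F^2\le\tr(J^*Q_1J)\le12\delta n .
\end{equation}
By the Eckart--Young theorem, the eigenvalues of $M_j$ after the $q_j$ largest ones sum to at most $\eta_j$. Hence
\begin{equation}\label{eq:mj}
m_j\le\sqrt{q_j}\,|M_j|_F+\eta_j\le\frac{q_j}{20}+5|M_j|_F^2+\eta_j .
\end{equation}

The labels and the clusters do not depend on $\omega$. By \eqref{eq:Pi}, the average of $q_j$ over $\omega$ is at most $R_{t_j}(P_j)\le2r_j$. Combining this with \eqref{eq:mass}--\eqref{eq:mj}, we arrive at
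\[
\frac n5\le\frac1{10}\,\EE\sum_{j\text{ good}}r_j+22\,\delta n .
\]
Since $22\delta<1/10$, this proves \eqref{eq:count}.

\smallskip
In either case, some outcome has good cells of total rank at least $n$. Together with the clusters of Step 1, they have total rank at least $n+\sum_ik_i\ge k$. This completes the proof of Theorem \ref{thm:A}.\qed

\section{Buser inequalities}\label{sec:Buser}

Let $\Delta$ be the scalar Laplacian of $(G,\mu)$, and put
\[
\Gamma^\sigma(f,g)(x):=\frac1{2\mu(x)}\sum_{y\sim x}w_{xy}\langle\nabla_{xy}f,\nabla_{xy}g\rangle .
\]
The condition $CD^\sigma(0,\infty)$ of \cite{LMP} asks that $\Delta\Gamma^\sigma(f,f)\ge2\operatorname{Re}\Gamma^\sigma(f,\Delta^\sigma f)$ for all $f:V\to\K^d$. Under this condition, \cite[Lemmas 5.2 and 5.3]{LMP}, which extend an argument of Ledoux \cite{Led}, give
\begin{equation}\label{eq:LMP}
\sum_x\mu(x)\big|f(x)-e^{t\Delta^\sigma}f(x)\big|\le2\sqrt{D_G^{nor}t}\sum_{\{x,y\}\in E}w_{xy}|\nabla_{xy}f|
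\end{equation}
for all $f$ and all $t\ge0$. We apply this estimate to frames of partial rank.

\begin{pro}\label{pro:Buser}
If $(G,\mu,\sigma)$ satisfies $CD^\sigma(0,\infty)$, then
\[
\lambda_k^\sigma\le11D_G^{nor}(H_k^\sigma)^2\qquad\text{and}\qquad\lambda^\sigma_{\lceil k/2\rceil}\le41D_G^{nor}(\oH_k^\sigma)^2 .
\]
\end{pro}

\begin{proof}
We may assume that the eigenvalue in question is positive. Write $\vartheta:=2\sqrt{D_G^{nor}t}$. Let $(S_i,r_i,\tau_i)$ attain $H_k^\sigma$. Each field in the test space of Proposition \ref{pro:easy} has the form $f=\sum_i\alpha_if_i$, where $f_i=\tau_ic_i$ with $|c_i|=1$. By \eqref{eq:LMP}, the Hermitian matrix $K_{ij}:=\langle f_i-e^{t\Delta^\sigma}f_i,f_j\rangle$ satisfies $\sum_j|K_{ij}|\le\vartheta H_k^\sigma\mu(S_i)$. Therefore
\[
\langle f-e^{t\Delta^\sigma}f,f\rangle\le\sum_{i,j}|\alpha_i|^2|K_{ij}|\le\vartheta H_k^\sigma\|f\|^2 .
\]
By the min-max principle, $1-e^{-t\lambda_k^\sigma}\le\vartheta H_k^\sigma$. The choice $t=1/\lambda_k^\sigma$ gives the first claim.

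Now let $(S_i,r_i,\tau_i)$ attain $\oH_k^\sigma$, and apply \eqref{eq:LMP} to each column of each $\tau_i$. The mean Rayleigh quotient of these orthogonal fields for $I-e^{t\Delta^\sigma}$ is at most $\vartheta\oH_k^\sigma$. Ky Fan's principle gives $\frac1k\sum_{i\le k}(1-e^{-t\lambda_i^\sigma})\le\vartheta\oH_k^\sigma$. For $t=1/\lambda^\sigma_{\lceil k/2\rceil}$, the left hand side is at least $(1-e^{-1})/2$. This gives the second claim.
\end{proof}

Corollary \ref{cor:intro} follows from Proposition \ref{pro:Buser}, Theorem \ref{thm:A}, and Theorem \ref{thm:B} with $\delta=1/2$.

\section{Optimality of the estimates}\label{sec:ex}

Let $\sigma_0\equiv\mathrm{diag}(1,-1,\dots,-1)$. Suppose that a graph satisfies
\begin{equation}\label{eq:signless}
\sum_{\{x,y\}\in E}w_{xy}|f(x)+f(y)|^2\ge\tfrac12\|f\|^2\qquad\text{for all }f:V\to\K .
\end{equation}
The last $d-1$ rows of a matrix in $\St(d,r)$ have total squared norm at least $r-1$. So every $\tau:S\to\St(d,r)$ has $\cE(\tau)\ge(r-1)\mu(S)/2$ with respect to $\sigma_0$. By \eqref{eq:frameenergy},
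\begin{equation}\label{eq:rank2}
\overline\phi{}^{\sigma_0}_r(S)\ge1/8\qquad\text{for all }S\ne\emptyset\text{ and }r\ge2 .
\end{equation}

\begin{example}[Dependence on $d$]\label{ex:d}
Take the unweighted complete graph on $\{0,\dots,d\}$, with the degree measure. We identify the copy of $\K^d$ at the vertex $x$ with $e_x^\perp\subset\K^{d+1}$. Let $\sigma_{xy}:e_y^\perp\to e_x^\perp$ exchange the coordinates $x$ and $y$. For $v\in\K^{d+1}$, the field $f_v(x):=v-v_xe_x$ satisfies $\nabla_{xy}f_v=(v_x-v_y)e_y$. Hence
\[
\|f_v\|^2=d^2|v|^2,\qquad\cE(f_v)\le(d+1)|v|^2,
\]
and so $\lambda^\sigma_{d+1}\le2/d$.

Given $k>d$, add $k-d-1$ disjoint triangles with the signature $\sigma_0$ and the degree measure. Each triangle satisfies \eqref{eq:signless} and contributes a zero eigenvalue. Thus $\lambda_k^\sigma\le2/d$.

Suppose that $\oH_k^\sigma<1/8$. The numerator and denominator of $\overline\phi{}_r^\sigma$ are additive over components, so we may assume that each set of an optimal family lies in one component. In a complete graph, a set containing at most half of the vertices has $|\partial S|\ge\mu(S)/2$. Hence each component contains at most one set of the family. By \eqref{eq:rank2}, the total rank is then at most $d+(k-d-1)<k$. This contradiction shows that $\oH_k^\sigma\ge1/8$.
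\end{example}

\begin{example}[Dependence on $k$]\label{ex:k}
We use the noisy hypercube, as in \cite{LOT}. Let $k\ge2$ and $\epsilon:=1/\log2k$, and let $V=\{\pm1\}^m$ carry the uniform probability measure $\mu$. Let $K$ be the positive semidefinite Markov operator which flips each coordinate independently with probability $\epsilon/2$. We put $w_{xy}:=2^{-m}K(x,y)$ for $x\ne y$, and $\sigma:=\sigma_0$. Choose $m\ge2k$ so large that $p_0:=K(x,x)\le1/4$.

The left hand side of \eqref{eq:signless} equals $(1-2p_0)\|f\|^2+\langle Kf,f\rangle$, so \eqref{eq:signless} holds. Affine functions in the first coordinate of $\K^d$ show that $\lambda_{2k}^\sigma\le\epsilon$. If $\mu(S)\le1/k$, then Bonami's hypercontractive inequality \cite{Bon} gives
\[
\langle K1_S,1_S\rangle\le\mu(S)^{2/(2-\epsilon)}\le k^{-\epsilon/2}\mu(S)\le e^{-1/4}\mu(S),
\]
and therefore $|\partial S|\ge\mu(S)/5$.

A family of total rank at least $k$ contains either a set of rank at least two or a set of measure at most $1/k$. Hence $\oH_k^\sigma\ge1/8$. Passing to the degree measure multiplies all eigenvalues and Cheeger constants by $(1-p_0)^{-1}\in[1,4/3]$.
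\end{example}

We obtain \eqref{eq:sharp} from Example \ref{ex:d} if $d\ge\log2k$, and from Example \ref{ex:k} otherwise. Example \ref{ex:k} also shows that the logarithm in Theorem \ref{thm:introB} is needed in every dimension. Example \ref{ex:d} with $k=d+1$ shows that this theorem fails for $\delta=0$. We have not determined the optimal dependence of $C_\delta$ on $\delta$.

\end{document}
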